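# A Short Analysis of Bumped Ribbon Retrieval

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the *retrieval* problem, $n$ keys carry $r$-bit values, and a data structure has to return the value of a given key. *Bumped ribbon retrieval (BuRR)*, due to Dillinger, Hübschle-Schneider, Sanders and Walzer, does this with space overhead $O(\frac{\log w}{rw^2})$, where $w$ is the ribbon width. We give a simpler proof of their theorem, for the same greedy algorithm and with the same time bounds. A union bound shows that a bucket is likely to accept its keys *whatever happened before it*. Whether a slot is filled can then be settled by looking at two adjacent buckets. The ribbon diagonal, the induction over buckets and the analysis of recovery after failures are no longer needed.

## 1 Introduction

Let $S$ be a set of $n$ keys and let $f : S \to \{0,1\}^r$. A *retrieval data structure* for $f$ answers $f(x)$ when given $x \in S$. On other inputs its answer does not matter, so it need not remember $S$. If it occupies $(1+\varepsilon)nr$ bits, we call $\varepsilon$ its *overhead*.

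Dillinger, Hübschle-Schneider, Sanders and Walzer [5] obtain very small overhead with *bumped ribbon retrieval* (BuRR). Each key contributes a linear equation in $w$ consecutive variables. There are slightly more equations than variables, and groups of keys that do not fit are *bumped* to a further layer. As in [5], we use a word RAM with word size $\Omega(\log n)$ and free access to fully random hash functions. Their main result is the following.

**Theorem 1** ([5, Theorem 2]). *Let $w = O(\log n)$ and $r = O(w)$. BuRR with ribbon width $w$ solves $r$-bit retrieval with overhead $O(\frac{\log w}{rw^2})$. It is built in expected time $O(nw)$ and answers queries in worst-case time $O(1+\frac{rw}{\log n})$.*

**What is simpler?** The difficulty is to show that almost every variable ends up storing a key. The proof in [5] follows a random path, the *ribbon diagonal*, through the matrix. Its bounds on failed insertions and on unused variables depend on each other, and an invariant has to be carried from bucket to bucket and restored when it breaks. We bound failed insertions directly, with no assumption on the past. Table 1 shows what this saves.

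| Task | Proof in [5] | This paper |
|---|---|---|
| Insertions succeed | Confine the ribbon diagonal to a corridor, in two cases and a third for recovery | One union bound (Lemma 3) |
| Few variables are unused | Induction over buckets, then amortization over recovery sequences | Inspect two adjacent buckets (Section 6.2) |
| Construction time | Reduce to sorted insertion order and compute an area | A dimension bound (Lemma 2) |

*Table 1: The main steps of the two proofs.*

**Outline.** We recall the ribbon solver (Section 2), describe BuRR and the plan of the proof (3), and discuss earlier work (4). Two lemmas on insertions (5) then lead to the proof of Theorem 1 (6).

## 2 Linear Algebra Based Retrieval and the Ribbon Solver

All linear algebra is over $\mathbb F_2$, logarithms are binary, and intervals consist of integers.

**Rows.** Hashing gives each key $x$ a uniform *starting position* $s(x) \in [1,m-w+1]$ and a *row* $h(x) \in \mathbb F_2^m$. The row has a $1$ in position $s(x)$, independent fair bits in the next $w-1$ positions, and zeros elsewhere. We say that $x$ *covers* those $w-1$ positions. For a set $Y$ of keys, let
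$$h(Y) := \sum_{x\in Y} h(x).$$
The goal is a table $Z \in \mathbb F_2^{m\times r}$ with $h(x)Z = f(x)$ for as many keys as possible.

**Insertions.** The solver of [5] has $m$ *slots*. Slot $i$ is either empty or holds an equation whose row has its first $1$ in position $i$ and vanishes outside $[i,i+w)$. To insert $x$, we carry its equation through the slots $i = s(x), s(x)+1,\dots$ as follows.

- If the current row has a $0$ in position $i$, we move on.
- If it has a $1$ and slot $i$ is empty, we put the equation there and stop. The key $x$ is now *stored* in slot $i$.
- Otherwise we add the equation of slot $i$ to the current one. If the row becomes zero, the insertion *fails*, whatever the right-hand side. If not, we move on.

At slot $i$ the current row vanishes outside $[i,i+w)$, so each step takes constant time. Filled slots are not modified, so the latest insertions can be undone by emptying their slots. In the end, back substitution finds in time $O(mw)$ a table $Z$ that is correct for all stored keys.

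Let $V$ be the span of the rows of the stored keys. The rows in the slots are a basis of $V$ in echelon form. This has three consequences.

- **(E1)** Inserting $x$ succeeds if and only if $h(x) \notin V$. In particular, the rows of the stored keys are linearly independent.
- **(E2)** The restriction of $V$ to the positions before $i$ has dimension equal to the number of filled slots before $i$. The subspace of vectors in $V$ that vanish before $i$ has dimension equal to the number of filled slots from $i$ on.
- **(E3)** If slot $i$ is empty, then no vector in $V$ has its first $1$ in position $i$.

**Standard tools.** We use two results without proof.

- *Chernoff bound* [8, Theorem 2.1]. A binomial random variable with mean $\mu$ deviates from $\mu$ by at least $d>0$ with probability at most $2\exp(-d^2/(2\mu+d))$.
- *Perfect hashing* [2]. For any $N$ keys, an injection into a range of size $O(N)$ can be built in expected time $O(N)$, stored in $O(N)$ bits and evaluated in constant time. Adding an array of values gives retrieval in $O(Nr)$ bits. We call this structure the *fallback*.

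## 3 Bumped Ribbon Retrieval

### 3.1 The Construction

Up to rounding and the value of the large constant $C$, the following is Algorithm 4 of [5]. Fix any constant $C \ge 2^{15}$. A *layer* for $N$ keys uses the parameters
$$b = \Big\lfloor \frac{w^2}{C\log w}\Big\rfloor,\qquad k = \Big\lfloor \frac{N}{b+w/8}\Big\rfloor,\qquad m = kb+w-1 .$$
The $kb$ starting positions are cut into $k$ intervals of length $b$, called *buckets*. The *head* of a bucket consists of its first $\lfloor 3w/8\rfloor$ positions, and the *tail* of the others. A key belongs to the part in which it starts. The buckets are processed from left to right:

1. Insert the keys of the tail. At the first failure, undo these insertions, bump the whole bucket and skip step 2.
2. Insert the keys of the head. At the first failure, undo the insertions of this step and bump the head.

The layer consists of $Z$ and two bits per bucket recording which of the three *outcomes* occurred. The bumped keys are the input of the next layer, which uses fresh hash functions. Once at most $n/w^3$ keys remain, they go to the fallback. A query uses the first layer that has not bumped its key, or the fallback if there is none.

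As in [5], we assume that $w$ exceeds a suitable constant. This loses nothing: for bounded $w\ge2$ the theorem only asks for constant overhead, which the fallback achieves alone. We thus have $w \le b \le w^2/2$. Since $w=O(\log n)$, every layer has $N > n/w^3 \ge w^5$ keys. Hence $k \ge b+w/8$, which gives
$$b+\tfrac w8 \;\le\; N/k \;\le\; b+\tfrac w8+1. \tag{1}$$

### 3.2 Analysis Outline

The *backlog* at position $i$ is the number of stored keys that start before $i$ but sit in slot $i$ or later. A slot with backlog $\Omega(w)$ is very likely to be filled, so we want the backlog to be large everywhere.

Whatever its history, a bucket is likely to store its tail, and to store its head too unless it inherits a backlog above $\frac58w$. If the head is bumped, the inherited backlog therefore pays for the loss of about $\frac38w$ keys. If nothing is bumped, the bucket's own surplus of about $\frac18w$ keys adds to the backlog. Either way, the bucket passes on enough backlog to last through the next bucket.

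## 4 Related Results and Techniques

**Ribbon retrieval.** Dietzfelbinger and Walzer [4] introduced matrices with one short random block per row. They analyzed them through a coin-flipping version of Robin Hood hashing and queuing theory. BuRR is from [5]. Walzer [9] gives an informal account, and Becht, Lehmann and Sanders [1] parallelize the construction. Hu et al. [7] determine the tradeoff between space and query time for retrieval in general.

A journal article on ribbon retrieval [3] appeared in 2026. We were unable to consult its proofs, so our comparisons refer to the full version of [5], which contains the simplest proof of Theorem 1 known to us.

**Borrowed ideas.** We take from [5] the algorithm, the case distinction at $\frac58w$, and the reduction of Theorem 1 to a bound on empty slots, including the use of a lookup table for queries. The backlog is essentially the *height* of [4, 5]. Both papers use the fact that a slot reached by $t$ keys stays empty with probability about $2^{-t}$. Claim 7 is a version of this fact that accounts for the dependence on bumping decisions.

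Counting dependent sets of rows is a standard way to bound the rank of a random matrix; see [6] for this line of work in retrieval. That a *minimal* dependent set of ribbon rows occupies an interval is used in [5, Section 9] for a different purpose, the false positive rate of homogeneous ribbon filters.

**New ideas.** We count dependent sets modulo the arbitrary subspace left by earlier buckets (Lemma 3). We also observe that one well-behaved bucket restores the backlog (Claim 6). Together, these steps make the analysis local.

## 5 Analysis of Ribbon Insertions

Both lemmas of this section hold for any insertion order.

### 5.1 The Backlog

Write $q_i\ge 0$ for the backlog at position $i$. No key is stored before its starting position, so
$$q_i = \#\{\text{stored keys starting before } i\} - \#\{\text{filled slots before } i\}. \tag{2}$$
For $a \le i$ it follows that
$$q_i \;\ge\; q_a + \#\{\text{stored keys starting in } [a,i)\} - (i-a). \tag{3}$$
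For a set $X$ of keys, let $K_i(X)$ consist of all $Y \subseteq X$ such that $h(Y)$ vanishes before position $i$. This is a vector space under symmetric difference.

**Lemma 2.** *Let $X$ be the set of stored keys that start before $i$. Then $q_i = \dim K_i(X) \le w-1$, and every nonempty $Y \in K_i(X)$ contains a key that covers $i$.*

*Proof.* Map each $Y\subseteq X$ to the restriction of $h(Y)$ to the positions before $i$. The kernel is $K_i(X)$. The image is the restriction of $V$, because the rows of the other stored keys vanish there. So (E2) and (2) give $\dim K_i(X) = q_i$.

By (E1), the map $Y \mapsto h(Y)$ is injective on $K_i(X)$. Its values vanish outside $[i,i+w-2]$, so $q_i \le w-1$. For nonempty $Y\in K_i(X)$, the vector $h(Y)$ has a $1$ in position $i$ or later, and hence so does the row of some key in $Y$. That key covers $i$. ∎

### 5.2 Inserting a Range of Keys

For an interval $I$, let $N_I$ be the number of keys of the layer that start in $I$, whether stored or not.

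**Lemma 3.** *Fix all starting positions and an interval $J$. Fix any state of the solver in which all stored keys start before $J$. Suppose that*

**(a)** *at most $\frac58w$ slots from $\min J$ on are filled, and*

**(b)** *$N_I \le |I|+\frac w4$ for every interval $I \subseteq J$.*

*Then, with probability at least $1-4|J|^2\,2^{-w/8}$ over the rows of the keys starting in $J$, all these keys can be inserted, in any order.*

*Proof.* Let $V$ refer to the given state. If an insertion fails, then by (E1) some nonempty set $Y$ of keys starting in $J$ has $h(Y) \in V$. Choose $Y$ minimal under inclusion.

We claim that $Y$ is *connected*, meaning that its consecutive starting positions differ by less than $w$. Otherwise $Y$ splits into nonempty sets $Y_1$ and $Y_2$, where the last key of $Y_1$ starts at some position $p$ and all keys of $Y_2$ start at $p+w$ or later. Then $h(Y_2)$ vanishes before $p+w$. It also vanishes from $p+w$ on, because $h(Y_1)$ and $h(Y)\in V$ do. So $h(Y_2)=0 \in V$, contradicting minimality.

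Now fix an interval $I\subseteq J$ and consider the connected sets $Y$ whose first and last starting positions are the endpoints of $I$.

- By (b), there are at most $2^{|I|+w/4}$ such sets.
- Each $h(Y)$ vanishes before $J$. By (a) and (E2), at most $2^{5w/8}$ vectors in $V$ do so.
- The keys of $Y$ cover all $|I|+w-2$ positions from $\min I+1$ to $\max I+w-1$. In these positions $h(Y)$ has independent fair bits, so it equals a given vector with probability at most $2^{-(|I|+w-2)}$.

The product of the three bounds is $4\cdot2^{-w/8}$, and there are at most $|J|^2$ choices of $I$. ∎

## 6 Analysis of Bumped Ribbon Retrieval

### 6.1 Proof of Theorem 1

The theorem follows from the next lemma, which we prove in Section 6.2.

**Lemma 4.** *A layer for $N \ge w^5$ keys has $O(N/w^3)$ empty slots in expectation.*

We rebuild each layer with fresh hash functions until its number $e$ of empty slots is at most twice this bound. By Markov's inequality, this takes at most two attempts in expectation.

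**Number of layers.** A layer stores $m-e$ keys. By (1), the number of keys it bumps is
$$N-m+e \le k(\tfrac w8+1)+e = O\big(N\tfrac{\log w}{w}\big).$$
As $w$ is large, at most four layers are built before no more than $n/w^3$ keys remain.

**Construction time.** Grouping the keys of a layer by starting position takes time $O(N)$. The keys of a bucket $[a,a+b)$ visit only slots in $[a,a+b+w)$, since all rows involved vanish beyond that range. Consider the moment after the bucket's last insertion attempt, before anything is undone. A key of the bucket that moved on from slot $i$ either counts towards $q_{i+1}$ or is the one key that failed. By Lemma 2, there are at most $w$ such keys.

A bucket therefore costs $O(bw)$ plus $O(1)$ per key. Including back substitution, one attempt at a layer takes time $O(Nw)$. The expected total, including the fallback, is $O(nw)$.

**Query time.** A query reads at most four outcomes. It then either asks the fallback or adds up a selection of $w$ consecutive rows of $Z$, which we store row by row. If $r > \frac14\log n$, adding the rows one at a time takes time $O(w) = O(\frac{rw}{\log n})$.

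Otherwise let $g = \lfloor\frac{\log n}{4r}\rfloor \ge 1$. A group of $g$ rows and its $g$ selection bits occupy at most $\frac12\log n$ bits. We tabulate the resulting sum for all of these at most $\sqrt n$ inputs, using $O(\sqrt n\log n)$ bits and time. A query then needs $\lceil w/g\rceil = O(1+\frac{rw}{\log n})$ lookups.

**Space.** A layer occupies $mr+2k$ bits. This exceeds $r$ bits per stored key by
$$er+2k = O\Big(\frac{Nr}{w^3}+\frac{N\log w}{w^2}\Big).$$
The fallback takes $O(nr/w^3)$ bits. The lookup table and the sizes of the layers take $O(\sqrt n\log n)$ bits. Since $r=O(w)$ and $w=O(\log n)$, the total is $nr+O(n\frac{\log w}{w^2})$ bits, so the overhead is $O(\frac{\log w}{rw^2})$. ∎

### 6.2 Proof of Lemma 4

From now on, $q_i$ denotes the backlog in the finished layer. Consider a bucket $B=[a,a+b)$. Once its turn has come, keys of earlier buckets are neither moved nor removed. So $q_a$ is the number of filled slots from $a$ on at that moment.

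Call $B$ *balanced* if
$$N_B \ge b+\tfrac{3w}{32}\qquad\text{and}\qquad |I|-\tfrac w{32} \le N_I \le |I|+\tfrac w4\quad\text{for all intervals } I\subseteq B. \tag{4}$$
Call $B$ *good* if it is balanced, its tail is stored, and its head is also stored in case $q_a \le \frac58w$.

**Claim 5.** *Each bucket is good with probability $1-O(w^{-3})$.*

*Proof.* For $I\subseteq B$, the number $N_I$ is binomial with mean $\mu_I = |I|N/(kb)$. By (1), we have $|I| \le \mu_I \le |I|+\frac w8+1$ and $\mu_B \ge b+\frac w8$. So $B$ is balanced unless some $N_I$ deviates from its mean by at least $d = \frac w{32}$. Since $2\mu_I+d \le 3b$, the Chernoff bound shows that this has probability at most
$$b^2\cdot 2\exp\Big(-\frac{w^2}{3072\,b}\Big) \le 2w^4\exp\Big(-\frac{C\log w}{3072}\Big) = O(w^{-3}).$$

Now fix all starting positions so that $B$ is balanced, and fix the rows of all keys in earlier buckets. This determines the state of the solver before $B$, while the rows of the keys in $B$ remain random.

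If $q_a \le \frac58w$, apply Lemma 3 with $J=B$. Otherwise apply it with the tail as $J$. Condition (a) then holds automatically: earlier buckets fill no slot beyond $a+w-2$, so at most $w-1-\lfloor 3w/8\rfloor \le \frac58w$ filled slots lie after the head. In both cases, $B$ is good except with probability $4b^2\,2^{-w/8} = O(w^{-3})$. ∎

**Claim 6.** *If a bucket $B$ and its predecessor are good, then $q_i \ge \frac w{16}$ for all $i \in B$.*

*Proof.* Take any good bucket $[a,a+b)$ and any $i$ with $a \le i \le a+b$. If the bucket bumps nothing, then (3) and (4) give
$$q_i \ge q_a-\tfrac w{32}\qquad\text{and}\qquad q_{a+b} \ge \tfrac{3w}{32}.$$
Otherwise $q_a > \frac58w$ and the tail is stored. All but at most $\frac38w$ positions of $[a,i)$ lie in the tail, so (3) and (4) give
$$q_i \ge \tfrac58w-\tfrac38w-\tfrac w{32} > \tfrac{3w}{32}.$$
Thus every good bucket passes on a backlog of at least $\frac{3w}{32}$. A good bucket that inherits this much has backlog at least $\frac w{16}$ throughout. ∎

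**Claim 7.** *For each position $i$ in a bucket and each $t\ge0$, we have $\Pr[\text{slot } i \text{ is empty and } q_i \ge t] \le 9\cdot2^{-t}$.*

*Proof.* Fix all starting positions and all bits of all rows, except the bits in position $i$ of the keys that cover $i$. Call these bits *free*. As $b \ge w$, they belong to keys in the bucket of $i$ or its predecessor. The outcomes of all buckets before these two are therefore determined. Hence the set of stored keys starting before $i$ is one of at most $3\cdot3$ fixed candidates $X$. For each candidate, the space $K_i(X)$ does not depend on the free bits.

By Lemma 2, we need only consider candidates such that $K_i(X)$ has dimension $\ell \ge t$ and each of its nonempty members contains a key covering $i$. Let $Y_1,\dots,Y_\ell$ be a basis of $K_i(X)$. The entries $h(Y_1)_i,\dots,h(Y_\ell)_i$ are linear forms in the free bits. A nonempty sum of them equals $h(Y)_i$ for a nonempty $Y\in K_i(X)$, and so involves a free bit. The forms are thus linearly independent, and they all evaluate to zero with probability $2^{-\ell} \le 2^{-t}$.

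If $X$ is the actual set and slot $i$ is empty, then all of them are zero by (E3). A union bound over the candidates finishes the proof. ∎

Let $i$ lie in any bucket but the first. If slot $i$ is empty, then by Claim 6 either one of two buckets is not good, or the slot is empty although $q_i\ge\frac w{16}$. Claims 5 and 7 give
$$\Pr[\text{slot } i \text{ is empty}] \le 2\cdot O(w^{-3}) + 9\cdot2^{-w/16} = O(w^{-3}).$$
There are at most $kb\le N$ such slots. The first bucket and the last $w-1$ slots contribute at most $b+w \le w^2 \le N/w^3$ further empty slots. This proves Lemma 4. ∎

## 7 Conclusion and Future Work

The guarantees of BuRR have a local explanation. A bucket is likely to be good after any history, and two good buckets in a row are likely to fill the second one.

The proof also covers the finer bumping rules described in [5]. Let $T\subseteq[0,b]$ be a set of thresholds containing $0$, $\lfloor 3w/8\rfloor$ and $b$. Insert the keys of each bucket from right to left. At the first failure, bump the shortest prefix of the bucket that contains the failed key and has its length in $T$. Only two things change: the factor $9$ in Claim 7 becomes $|T|^2\le(b+1)^2$, and an outcome takes $\lceil\log|T|\rceil$ bits. The time bounds stay the same, and the overhead is $O(\frac{\log|T|\log w}{rw^2})$.

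Like the original analysis, ours is asymptotic in $w$. Its constants say nothing useful about the widths $32$ and $64$ used in practice, and sharp bounds for such widths would need a finer argument.
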